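\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Graphs with a cut-vertex separating $\ell+\sqrt{2n}$ vertices are
$\ell$-reconstructible}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $n$-vertex graph is {\it $\ell$-reconstructible} if it is determined by the
multiset of its induced subgraphs with $n-\ell$ vertices. We prove that for
$n\ge C\ell$, where $C$ is an absolute constant, this holds whenever one vertex
separates the rest of the graph into two parts that each have at least
$\ell+\sqrt{2n}$ vertices. Nothing is assumed about the blocks of the graph.
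The bound on the parts is sharp up to the term $\sqrt{2n}$.
\end{abstract}

\section{Introduction}

Deleting $\ell$ vertices from an $n$-vertex graph in all possible ways produces
a multiset of unlabeled graphs, its {\it $(n-\ell)$-deck}. The graph is
{\it $\ell$-reconstructible} if no other graph has this deck, and a property is
{\it $\ell$-recognizable} if the deck decides whether it holds. The
Reconstruction Conjecture says that $M_1=3$ in the following statement, which
Manvel formulated after a remark of Kelly.

\begin{conjecture}[\cite{Kel,Man}]\label{kelly}
For each $\ell$ there is a number $M_\ell$ such that all graphs of order at
least $M_\ell$ are $\ell$-reconstructible.
\end{conjecture}

For $\ell=1$, the classical results begin with graphs of low connectivity:
disconnected graphs and trees~\cite{Kel}, and then separable graphs without
leaves~\cite{Bon}. For general $\ell$, the disconnected case is understood as
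well as can be expected. When $n>2\ell$, a graph with at least $\ell$ vertices
outside a largest component is $\ell$-reconstructible~\cite{KNWZa}, while the
same statement with $\ell-1$ would imply the Reconstruction
Conjecture~\cite{KW}. For connected graphs with cut-vertices, the known results
concern trees and a few special families.

Here we prove an analogue for cut-vertices of the result on disconnected graphs.
Call a vertex $x$ of an $n$-vertex graph {\it splitting} if the other vertices
can be divided into two sets, each of size at least $\ell+\sqrt{2n}$, with no
edge joining the two sets.

\begin{theorem}\label{main}
There is a constant $C$ such that for $n\ge C\ell$, every $n$-vertex graph
having a splitting vertex is $\ell$-reconstructible.
\end{theorem}

Thus a connected counterexample to Conjecture~\ref{kelly} must be concentrated
around one block. The proof also yields a recognition result.

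\begin{corollary}\label{oneblock}
For $n\ge C\ell$, a connected $n$-vertex graph that is not
$\ell$-reconstructible consists of one block with fewer than $\ell+\sqrt{2n}$
further vertices attached at each vertex of that block. In particular, a
connected graph is $\ell$-reconstructible if each of its blocks has at most
$n/(\ell+\sqrt{2n}+1)$ vertices.
\end{corollary}

\begin{corollary}\label{twoconn}
For $n\ge C\ell$, the $(n-\ell)$-deck determines whether an $n$-vertex graph is
$2$-connected.
\end{corollary}

The case of trees, where all blocks have two vertices, has received the most
attention. Kostochka, Nahvi, West, and Zirlin~\cite{KNWZa} proved that
acyclicity is $\ell$-recognizable for $n\ge2\ell+1$, unless $(n,\ell)=(5,2)$.
Groenland, Johnston, Scott, and Tan~\cite{GJST} proved that trees are
$\ell$-reconstructible for $n\ge(9+o(1))\ell$, and they recognized connectedness
for $n\ge10\ell$. The threshold for trees was lowered to $6\ell+11$
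in~\cite{KNWZt}, and more is known for caterpillars~\cite{Hun,KQRW}. Among
separable graphs with cycles, the $r$-regular ones are
$(r+1)$-reconstructible~\cite{KW}. Theorem~\ref{main} keeps a threshold that is
linear in $\ell$ while allowing arbitrary blocks, even one that contains almost
all the vertices. Our constant $C$ is very large, so we do not improve the
bound for trees. The new content is for $\ell\ge2$; separable graphs with
$\ell=1$ were studied in~\cite{Bon,GH,KP,VY}.

Some hypothesis like ours is needed, since N\'ydl~\cite{N92} showed that no
linear threshold works for all graphs. Example~\ref{sharp} shows that the term
$\ell$ in the definition of a splitting vertex cannot be replaced with $c\ell$
for any $c<1$, however large $C$ is. There is also an obstacle for fixed
$\ell\ge2$. Given two nonisomorphic $p$-vertex graphs with the same
$(p-1)$-deck, add to each a dominating vertex with $\ell-2$ pendant edges. The
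resulting graphs are not $\ell$-reconstructible. Hence lowering
$\ell+\sqrt{2n}$ to $\ell-2$ would prove the Reconstruction Conjecture for large
graphs.

Following Taylor~\cite{Tay} and Groenland et al.~\cite{GJST}, we use the fact
that the deck gives many moments of the number of neighbors of a subgraph. We
show that these moments determine the whole distribution once we have an upper
bound at $\ell+1$ consecutive values in just one of the two graphs being
compared. This finds the pieces behind cut-vertices that contain slightly less
than half of the graph. When a central block remains, we exploit gaps among the
sizes of the pieces attached to it, as in the work on $\ell=1$ cited above. The
main difficulty is a cut-vertex that divides the graph almost evenly. There we
construct a subgraph that has few copies and lies mostly on one side.

Conjecture~\ref{kelly} remains open for the graphs described in
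Corollary~\ref{oneblock}. The next step would be the following.

\begin{problem}
Can the term $\sqrt{2n}$ in the definition of a splitting vertex be replaced
with $O(\log n)$, or even with a constant?
\end{problem}

\section{General Tools}

We fix the constants
$$
\alpha=10^{-5},\qquad \theta=10^{-13},\qquad \eta=10^{-15},
$$
and we write $\sigma=(\frac12-\eta)n$. We always assume $n\ge C\ell$, where $C$
is large in terms of these constants. Thus $n$ is large and $\ell/n$ is small.

All subgraphs are induced, and we identify a vertex set with the subgraph it
induces. An {\it embedding} of $F$ in $G$ is an isomorphism from $F$ to a
subgraph of $G$, and its image is a {\it copy} of $F$. Cut-edges count as blocks.

\begin{definition}
Two $n$-vertex graphs are {\it $\ell$-equivalent} if every connected graph with
at most $n-\ell$ vertices has the same number of copies in both.
\end{definition}

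Graphs with the same $(n-\ell)$-deck are $\ell$-equivalent, since each subgraph
with $p\le n-\ell$ vertices lies in $\binom{n-p}{\ell}$ members of the deck.
From now on, $G$ and $H$ are $\ell$-equivalent.

\begin{definition}
Let $F$ be a connected graph, and let $W\subseteq V(F)$. A {\it placement} of
$(F,W)$ in $G$ is a pair of sets $(\phi(F),\phi(W))$, where $\phi$ is an
embedding of $F$ in $G$. A vertex outside $\phi(F)$ is {\it exposed} if it has a
neighbor in $\phi(W)$. With $(F,W)$ understood, $m_j(G)$ denotes the number of
placements with exactly $j$ exposed vertices.
\end{definition}

\begin{lemma}\label{window}
Let $N=n-|F|$. If $m_j(G)<(2en/\ell)^{-2\ell}\binom Nj$ for $\ell+1$ consecutive
values of $j$ in $\{0,\ldots,N\}$, then $m_j(G)=m_j(H)$ for all $j$.
\end{lemma}
\begin{proof}
The sum $\sum_j m_j(G)\binom ji$ counts the pairs consisting of a placement and
a set of $i$ exposed vertices. Each pair spans a connected subgraph with $|F|+i$
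vertices, and the number of pairs spanning a given subgraph depends only on its
isomorphism class. With $g_j=m_j(G)-m_j(H)$, we therefore have
$$
\sum_{j=0}^N g_j\binom ji=0\qquad\text{for }0\le i\le N-\ell.
$$
The solutions of this system form a space of dimension $\ell$. It contains the
vector with entries $(-1)^j\binom Njp(j)$ whenever $p$ is a polynomial of degree
less than $\ell$, since the $N$th difference of a polynomial of degree less than
$N$ is zero. Hence $g_j=(-1)^j\binom Njp(j)$ for some such $p$.

Let $j_0,\ldots,j_0+\ell$ be the given values, and let $\lambda$ be the maximum
of $m_j(G)/\binom Nj$ over them. Put $u_j=(-1)^jp(j)$. Since $m_j(H)\ge0$, we
have $u_j\le\lambda$ at these values. The $\ell$th difference of $p$ is zero, so
$\sum_{i=0}^\ell\binom\ell i u_{j_0+i}=0$. Together these facts give
$|p(j_0+i)|\le2^\ell\lambda$ for $0\le i\le\ell$. Lagrange interpolation at
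$\ell$ of these points now yields, for $0\le j\le N$,
$$
|p(j)|\le 2^\ell\lambda\sum_{i=0}^{\ell-1}\frac{n^{\ell-1}}{i!\,(\ell-1-i)!}
=2^\ell\lambda\,\frac{(2n)^{\ell-1}}{(\ell-1)!}
\le 2^\ell\lambda\left(\frac{2en}{\ell}\right)^{\ell}.
$$
For $j<\ell$ we have $\binom Nj\le(en/\ell)^\ell$, so
$|g_j|\le\lambda(2en/\ell)^{2\ell}<1$. Since $g_j$ is an integer, $p$ vanishes
at $0,\ldots,\ell-1$. Thus $p=0$.
\end{proof}

By the choice of $C$, the inequality in Lemma~\ref{window} holds whenever
$m_j(G)\le e^{-\eta^2n/40}\binom Nj$.

\begin{corollary}\label{tiny}
If $|F|\le n/10+1$ and $W$ omits at most one vertex of $F$, then
$m_0(G)=m_0(H)$.
\end{corollary}
\begin{proof}
There are at most $n\binom n{|F|}$ placements, which is less than $2^{n/2}$. For
$j$ within $\ell$ of $N/2$, we have $\binom Nj>2^{4n/5}$.
\end{proof}

\begin{lemma}\label{reduce}
It suffices to prove Theorem~\ref{main} in the following form: if $G$ and $H$
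are connected and $\ell$-equivalent, and $G$ has a splitting vertex, then
$G\cong H$.
\end{lemma}
\begin{proof}
Let $G$ and $H$ have the same $(n-\ell)$-deck, and let $G$ have a splitting
vertex. A graph whose components all have fewer than $n-\ell$ vertices is
$\ell$-reconstructible~\cite{KNWZa,KW}. Hence we may assume that $G$ has a
component $G_1$ with at least $n-\ell$ vertices, and then $H$ has such a
component $H_1$. Corollary~\ref{tiny} with $W=V(F)$ shows that the remaining
components are the same in both graphs. Let them have $m$ vertices in total, so
$m\le\ell$.

Now $G_1$ and $H_1$ have the same number of copies of each connected graph with
at most $n-\ell$ vertices. If $m=\ell$, then $G_1\cong H_1$. Otherwise they are
$(\ell-m)$-equivalent, and $n-m\ge C(\ell-m)$. Each of the two sets given by the
splitting vertex has at least $\ell-m+\sqrt{2n}$ vertices in $G_1$. The
splitting vertex thus lies in $G_1$ and is splitting there for the parameter
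$\ell-m$.
\end{proof}

Henceforth $G$ and $H$ are connected. We will apply the lemmas below with the
roles of $G$ and $H$ in either order.

\begin{definition}
A {\it branch} at a vertex $x$ of $G$ is the vertex set $A$ of a component of
$G-x$. Its {\it root} is $x$, and its {\it type} is the isomorphism class of
$A\cup\{x\}$ as a graph rooted at $x$. The branch is {\it small} if
$|A|\le\sigma$, and otherwise it is {\it big}. A big branch is a {\it middle
branch} if also $n-1-|A|>\sigma$. A branch is {\it shared} if its type occurs in
both $G$ and $H$.

Let $K$ be a connected union of blocks of $G$. Every component of $G-K$ has
exactly one neighbor in $K$. The {\it limb} at a vertex $v$ of $K$ is the union
of the components of $G-K$ adjacent to $v$; it may be empty. Its {\it root} is
$v$, and its type is defined as for branches.
\end{definition}

The branches properly contained in a branch $A$ with root $x$ are the components
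of $(A\cup\{x\})-v$ that avoid $x$, for $v\in A$. Thus the type of a branch (or
limb) determines the branches it contains.

\begin{lemma}\label{laminar}
Two branches $A$ and $A'$ of $G$ with $|A|+|A'|<n$ are nested or disjoint.
\end{lemma}
\begin{proof}
Let the roots be $x$ and $x'$. If $x\notin A'$, then the connected set $A'$ lies
in one component of $G-x$, so it is contained in $A$ or disjoint from it. The
case $x'\notin A$ is symmetric. Otherwise, the connected set $V(G)-A$ avoids
$x'$ and meets $A'$. It then lies in $A'$, so $|A|+|A'|\ge n$.
\end{proof}

The next lemma is our main way of finding branches. Its proof uses the familiar
method of counting connected sets by exploring their boundaries.

\begin{lemma}\label{count}
Let $R$ be a branch of $G$, let $K$ be a connected subgraph that meets $R$, and
let $\delta\ge\eta$. If $K$ has at most $n^2e^{\delta^2n/100}$ copies in $G$, and
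$$
n-2|R|+|K\cap R|-|K-R|\ge\tfrac12\delta n+1,
$$
then $R$ is shared. Furthermore, $G$ and $H$ have the same number of small
branches of each type.
\end{lemma}
\begin{proof}
Let $x$ be the root of $R$. Put $F=R\cup\{x\}\cup K$ and $W=R$. With $N=n-|F|$
and $a=|R-K|$, the hypothesis gives $N-a\ge\delta n/2$.

To describe a placement with $j$ exposed vertices, first specify $\phi(K)$,
$\phi(x)$, and one vertex of $\phi(K\cap R)$. Grow $\phi(R)$ from that vertex as
follows. Using a fixed order on $V(G)$, take the first unexamined vertex other
than $\phi(x)$ that is adjacent to the part already found, and ask whether it
lies in $\phi(R)$. For a vertex of $\phi(K)$ the answer is always yes, since $x$
is the only neighbor of $R$ outside $R$. The other questions receive $a$
positive answers and $j$ negative answers, and the list of these answers
determines the placement. Hence
$$
m_j(G)\le n^4e^{\delta^2n/100}\binom{a+j}j.
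$$
For $\delta n/10\le j\le\delta n/8$, we have
$$
\binom{a+j}j\Big/\binom Nj\le\left(\frac{a+j}N\right)^j
\le\left(1-\frac{3\delta}8\right)^{\delta n/10}\le e^{-3\delta^2n/80}.
$$
Thus $m_j(G)\le e^{-\delta^2n/40}\binom Nj$ in this range, and
Lemma~\ref{window} yields $m_0(H)=m_0(G)\ge1$. In a placement with no exposed
vertices, the image of $R$ is a branch of the same type as $R$.

When $R$ is small, let $K$ be one vertex of $R$, and let $\delta=\eta$. The
hypotheses hold, and $m_0$ is exactly the number of branches of that type.
\end{proof}

Let $z(G)$ be the number of vertices of $G$ that lie in no small branch.

\begin{corollary}\label{core}
$z(G)=z(H)$.
\end{corollary}
\begin{proof}
By Lemma~\ref{laminar}, the maximal small branches are pairwise disjoint. The
number of them having a given type is the number of all branches of that type,
minus the number contained in larger maximal small branches. By
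Lemma~\ref{count} and downward induction on size, it is the same in $G$ and $H$.
\end{proof}

\begin{lemma}\label{assemble}
Let $B_1,\ldots,B_r$ be the branches at a vertex of $G$, in nonincreasing order
of size. Suppose that $B_1$ is shared and that, for $i\ge2$, the graph $H$ has
at least as many branches of the type of $B_i$ as $G$ has. Then $G\cong H$. In
particular, $G\cong H$ if the branches at some vertex are all small, except
perhaps for one that is shared.
\end{lemma}
\begin{proof}
We choose disjoint branches $B'_1,\ldots,B'_r$ in $H$, with $B'_i$ of the same
type as $B_i$. Suppose that $i\ge2$ and that $B'_1,\ldots,B'_{i-1}$ have been
chosen. They contain exactly as many branches of the type of $B_i$ as
$B_1,\ldots,B_{i-1}$ do. Since $G$ has a further branch of this type, $H$ has
one that lies in none of them; call it $B'_i$. For $h<i$ we have
$|B'_i|\le|B'_h|$ and $|B'_i|+|B'_h|<n$, so these two branches are disjoint by
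Lemma~\ref{laminar}.

The chosen branches cover all but one vertex of $H$. If the root of $B'_h$ lay
in $B'_i$, then the root of $B'_i$ would lie in $B'_h$, and $B'_h\cup B'_i$
would be a component of $H$. Hence the uncovered vertex is the root of every
chosen branch, and $G\cong H$. The last claim follows from Lemma~\ref{count}.
\end{proof}

We end this section with the example promised in the introduction. It reproves
the result of N\'ydl~\cite{N92}. Ivanov~\cite{Iva} uses a similar parity device,
with classes of twins in place of paths, for a different problem.

\begin{example}\label{sharp}
Fix $r\ge3$, and begin with independent vertices $t_1,\ldots,t_r$. For each even
ordering of them, add a clique of $r$ new vertices whose $i$th vertex is
adjacent to the first $i$ vertices in that ordering. Call the result $X$. The
automorphisms of $X$ that preserve $\{t_1,\ldots,t_r\}$ induce precisely the
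even permutations on it. Given a large integer $a$ and a permutation $\pi$, form
$G_\pi$ by growing a path with $a+\pi(i)$ new vertices from each $t_i$. These
graphs form two isomorphism classes, according to the parity of $\pi$.

A connected subgraph meeting $X$ is specified by a subset of $X$ and the numbers
$b_1,\ldots,b_r$ of vertices it takes from the paths. It is present in $G_\pi$
if and only if $b_i\le a+\pi(i)$ for all $i$. The sum of the signs of these
$\pi$ is the determinant of the $0,1$-matrix whose $(i,j)$-entry records whether
$b_i\le a+j$. This is zero when two of the $b_i$ are at most $a+1$. The
subgraphs inside the paths do not depend on $\pi$. Hence the two classes have
the same number of copies of each connected graph with at most $k$ vertices,
where $k=(r-1)(a+2)$.

The same then holds for each disjoint union $F_1+F_2$ with at most $k$ vertices,
by the usual induction~\cite{Whi}. Indeed, the product of the counts for $F_1$
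and $F_2$ is a fixed combination of the count for $F_1+F_2$ and counts for
graphs having fewer vertices, or as many vertices and more edges. Thus $G_\pi$
is not $\ell$-reconstructible for $\ell=n-k$. As $a\to\infty$, we have
$\ell=a+O(1)$ and $n=r\ell+O(1)$, and $t_1$ separates at least $\ell-O(1)$
vertices from the rest of the graph.
\end{example}

\section{The Proof without Middle Branches}

In this section neither $G$ nor $H$ has a middle branch. We first locate a block
that is visible in every large subgraph containing it. A block is {\it central}
if each of its limbs has at most $\sigma$ vertices.

\begin{lemma}\label{central}
If $G$ has no middle branch, and there is a big branch at every vertex, then $G$
has a central block $\beta$. The vertices of $\beta$ are those that lie in no
small branch.
\end{lemma}
\begin{proof}
Let $A$ be a big branch of least size, with root $x$. Let $\beta$ be the block
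containing the edges from $x$ to $A$. The limb at $x$ is $V(G)-A-\{x\}$, which
has at most $\sigma$ vertices because $A$ is not a middle branch. For another
vertex $v$ of $\beta$, the branches in the limb at $v$ are properly contained in
$A$ and hence are small. The branch at $v$ containing $\beta-v$ must then be
big. It is not a middle branch, so the limb at $v$ has at most $\sigma$
vertices.

Every vertex outside $\beta$ lies in a small branch within its limb. A branch
that meets $\beta$ omits at most one limb and its root, so it is big.
\end{proof}

By Lemma~\ref{assemble}, we may assume that both graphs have a big branch at
every vertex. Let $\beta$ and $\beta'$ be their central blocks. By
Corollary~\ref{core}, $|\beta|=|\beta'|$. In the rest of this section, limbs are
taken with respect to these blocks.

\begin{lemma}\label{pin}
Let $F$ be a connected subgraph of $G$ that contains $\beta$ and has $n-\ell$
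vertices. There is an embedding $\phi$ of $F$ in $H$ that maps $\beta$ onto
$\beta'$. For each $v\in\beta$, it maps the part of $F$ in the limb at $v$ into
the limb at $\phi(v)$.
\end{lemma}
\begin{proof}
An embedding $\phi$ exists by $\ell$-equivalence, and $\phi(\beta)$ lies in a
block of $H$. If that block is not $\beta'$, then $\phi(\beta)\subseteq
D\cup\{y\}$ for some small branch $D$ with root $y$. At least $n-\ell-\sigma-1$
vertices of $F$ are mapped outside $D\cup\{y\}$, and this number exceeds
$\sigma$. All paths in $F$ from these vertices to $\beta$ pass through
$\phi^{-1}(y)$. They therefore lie in a single limb of $\beta$, which is
impossible. Hence $\phi(\beta)\subseteq\beta'$, and equality holds. The last
claim follows because the part of $F$ in a limb, together with its root, is
connected.
\end{proof}

\begin{theorem}\label{nomiddle}
If neither $G$ nor $H$ has a middle branch, and $G$ has a splitting vertex, then
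$G\cong H$.
\end{theorem}
\begin{proof}
{\bf Case 1:} {\it Some limb in $G$ or $H$ has more than $n/10$ vertices.}
Fewer than $40$ limbs in the two graphs have more than $n/20$ vertices. Hence
there is a limb $Y$ with $|Y|>n/20$ such that no limb in either graph has size
in the interval $[\,|Y|-\ell,|Y|\,)$. The splitting vertex is not used in this
case, so we may assume that $Y$ is in $G$. Let $v$ be its root.

Form a connected subgraph $F$ by deleting $\ell$ vertices of $Y$, and apply
Lemma~\ref{pin}. The limb $Y'$ at $\phi(v)$ has at least $|Y|-\ell$ vertices, so
it has at least $|Y|$. Since $\phi$ maps $G-Y$ into $H-Y'$, it maps $G-Y$ onto
$H-Y'$. Thus the branch at $v$ containing $\beta-v$ is shared. The other
branches at $v$ are small, so Lemma~\ref{assemble} applies.

\smallskip
{\bf Case 2:} {\it All limbs have at most $n/10$ vertices.}
We first show that the two graphs have the same number of limbs of each type.
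Let $Z$ be a connected graph with root $x$, where $2\le|Z|\le n/10+1$. A
placement of $(Z,Z-x)$ with no exposed vertices consists of a vertex and some
small branches at that vertex. These branches avoid the central block, so they
lie in one limb. The number of such placements in a limb depends only on its
type. For a limb with at most $|Z|-1$ vertices, the number is $1$ if the limb
has type $Z$, and otherwise it is $0$. The claim now follows from
Corollary~\ref{tiny} by downward induction on $|Z|$.

Let $t_1<\cdots<t_r$ be the distinct sizes of the nonempty limbs, and put
$t_0=0$. Since $r(r+1)/2\le n$, we have $r<\sqrt{2n}$. Of the two sets given by
the splitting vertex, one avoids $\beta$ and hence lies in a single limb. Thus
$t_r\ge\ell+\sqrt{2n}$, and
$$
\sum_{i=1}^r(t_i-t_{i-1}-1)=t_r-r>\ell.
$$
Choose one limb $Y_i$ of size $t_i$ in $G$, for each $i$. Form a connected
subgraph $F$ by deleting $\ell$ vertices in all, taking at most $t_i-t_{i-1}-1$
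from $Y_i$ and none from elsewhere. Apply Lemma~\ref{pin}.

What remains of $Y_i$ is mapped into a limb with more than $t_{i-1}$ vertices,
and such a limb has at least $t_i$. Hence, for every $v\in\beta$, the limb at
$\phi(v)$ is at least as large as the limb at $v$. The totals are equal, so
corresponding limbs have equal sizes. Every limb other than $Y_1,\ldots,Y_r$ is
therefore mapped onto a limb of the same type. Among the limbs of size $t_i$,
this matches all but $Y_i$. Since the numbers of limbs of each type agree, $Y_i$
also has the same type as the limb corresponding to it. Thus the restriction of
$\phi$ to $\beta$ extends to an isomorphism from $G$ to $H$.
\end{proof}

\section{The Case of a Middle Branch}

Let $A$ be a middle branch of $G$ with root $y$, and let $B=V(G)-A-\{y\}$. Both
$A$ and $B$ have more than $\sigma$ and fewer than $(\frac12+\eta)n$ vertices.
To apply Lemma~\ref{count} to a branch of this size, we need a better choice of
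$K$ than a single vertex.

\begin{definition}
For $S\in\{A,B\}$, a connected subgraph $K$ {\it leans toward} $S$ if there is
some $\delta\ge\theta$ such that $|K\cap S|-|K-S|\ge\delta n$ and $K$ has at
most $n^2e^{\delta^2n/100}$ copies in $G$.
\end{definition}

The subgraphs below are chosen to be as large as possible in various senses, so
that their copies have no room to vary. We use repeatedly that an embedding maps
each block into a block.

\begin{lemma}\label{lean}
Some connected subgraph of $G$ leans toward $A$ or toward $B$.
\end{lemma}
\begin{proof}
Every block lies in $A\cup\{y\}$ or in $B\cup\{y\}$. The copies of a largest
block are blocks, so there are at most $n$ of them. A largest block thus leans
if it has at least $\alpha n$ vertices. We may assume that all blocks are
smaller.

For a vertex $v$, put $U_0(v)=\{v\}$, and let $U_{h+1}(v)$ be the union of the
blocks that meet $U_h(v)$. Choose $v$ to make the list
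$(|U_1(v)|,|U_2(v)|,\ldots)$ lexicographically largest, and write $U_h$ for
$U_h(v)$. An embedding $\phi$ of $U_i$ in $G$ satisfies $\phi(U_h)\subseteq
U_h(\phi(v))$ for all $h\le i$. By the choice of $v$, equality holds throughout.
Hence $U_i$ has at most $n$ copies, each of the form $U_i(w)$.

Suppose that $|U_1|\ge3\alpha n$. If $v\ne y$, then $U_1$ lies in $A\cup\{y\}$
or $B\cup\{y\}$. If $v=y$, then only one of its blocks meets $A$, so
$|U_1-B|\le\alpha n$. In either case $U_1$ leans, with $\delta=\theta$. We may
therefore assume that for each vertex, the union of the blocks containing it has
fewer than $3\alpha n$ vertices.

\smallskip
{\bf Step 1:} {\it A subgraph of moderate size with few copies.}
Let $i$ be the last index with $|U_i|<\theta n$. If $|U_{i+1}|\le\alpha n$, then
put $K_0=U_{i+1}$. In this case $|K_0|\ge\theta n$, and $K_0$ has at most $n$
copies.

Otherwise, for $T\subseteq U_i$ and an embedding $\phi$ of $U_i$ in $G$, let
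$D(\phi,T)$ be the union of $\phi(U_i)$ and the blocks that meet $\phi(T)$.
Choose a minimal set $T$ such that $|D(\phi,T)|\ge\alpha n$ for some $\phi$.
Choose $\phi$ to maximize $|D(\phi,T)|$, and put $K_0=D(\phi,T)$. By the
minimality of $T$, we have $\alpha n\le|K_0|<4\alpha n$. An embedding $\psi$ of
$K_0$ in $G$ maps it into $D(\psi\phi,T)$, and hence onto that set. The latter
is determined by a copy of $U_i$ and a subset of that copy. Thus $K_0$ has at
most $n2^{\theta n}$ copies.

In both cases $|K_0|<4\alpha n$, and every copy of $K_0$ is a connected union of
blocks. A copy that avoids $y$ lies in $A$ or in $B$. It then leans, with
$\delta=\theta$ in the first case and $\delta=\alpha$ in the second. Hence we
may assume that {\it every copy of $K_0$ contains $y$}.

\smallskip
{\bf Step 2:} {\it Adding one component.}
Among all copies $K'$ of $K_0$ and all components $D$ of $G-K'$, choose a pair
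with $D$ largest. An embedding of $K'\cup D$ maps $K'$ to a copy $K''$ and maps
$D$ onto a component of $G-K''$. Hence $K'\cup D$ has at most $n^22^{\theta n}$
copies. Since $y\in K'$, the set $D$ lies in $A$ or in $B$. If $|D|\ge n/10$,
then $K'\cup D$ leans with $\delta=1/20$.

We may therefore assume $|D|<n/10$. Now every copy $K'$ meets $A$, since
otherwise $A$ would be a component of $G-K'$. It follows that $K'$ contains the
block joining $y$ to $A$, and $A\cap K'$ is a single branch of the graph $K'$.
The limbs of $K'$ at vertices of $A$ lie in $A$, and all its other limbs lie in
$B$.

\smallskip
{\bf Step 3:} {\it Adding limbs in order.}
List the vertices of $K_0$ as $v_1,\ldots,v_m$, depth first. That is, after
listing a vertex, go through its blocks in $K_0$ that have not yet been entered,
one at a time, and list their other vertices recursively. Each branch of the
graph $K_0$ is then an interval in the list or the complement of an interval.

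Choose an embedding $\phi$ of $K_0$ in $G$ for which the list of sizes of the
limbs of $\phi(K_0)$ at $\phi(v_1),\ldots,\phi(v_m)$ is lexicographically
largest. Let $M_t$ consist of $\phi(K_0)$ and the first $t$ of these limbs. For
$h\le t$, an embedding $\psi$ of $M_t$ maps the limb at $\phi(v_h)$ into the
limb of $\psi\phi(K_0)$ at $\psi\phi(v_h)$. By the choice of $\phi$, all these
maps are onto. A copy of $M_t$ is thus determined by a copy of $K_0$ and a
subset of it. The number of copies is at most $n2^{\theta n+4\alpha n}$, which
is less than $n^2e^{n/2500}$.

By Step 2, there are indices $p<q$ such that the limbs numbered $p+1,\ldots,q$
lie in one side $S\in\{A,B\}$, while all the others lie in the other side $S'$.
The limbs in $S$ have more than $0.49n$ vertices in total. Let the first $p$
limbs have $s$ vertices in total. Now
$$
|M_p\cap S'|-|M_p-S'|\ge s-4\alpha n
\quad\text{and}\quad
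|M_q\cap S|-|M_q-S|\ge0.49n-s-4\alpha n.
$$
One of these bounds is at least $n/5$, so $M_p$ or $M_q$ leans with
$\delta=1/5$.
\end{proof}

\begin{lemma}\label{middle}
If $A$ is a middle branch of $G$, then either $A$ is shared or some branch that
contains $V(G)-A$ and has at most $(\frac12+\frac\theta8)n$ vertices is shared.
\end{lemma}
\begin{proof}
Let $K$ be given by Lemma~\ref{lean}. Suppose that a branch $R$ contains the
side toward which $K$ leans and has at most $(\frac12+\frac\theta8)n$ vertices.
Then
$$
n-2|R|+|K\cap R|-|K-R|\ge\delta n-\tfrac14\theta n\ge\tfrac12\delta n+1,
$$
so $R$ is shared by Lemma~\ref{count}. If $K$ leans toward $A$, then take $R=A$.
If $K$ leans toward $B$, then for $w\in A$ let $R_w$ be the branch at $w$
containing $y$. This branch contains $V(G)-A$. We are finished unless
$|R_w|>(\frac12+\frac\theta8)n$ for all $w\in A$, so assume this.

Let $N=\lfloor\theta n/10\rfloor$. Form $F$ from $G$ by deleting $N$ vertices of
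$B$ so that the rest of $B\cup\{y\}$ stays connected, and put $W=A$. Consider an
embedding $\phi$ of $F$ in $G$. Every branch at $y$ has fewer than
$(\frac12+\eta)n$ vertices. Hence $y=\phi(w)$ for some vertex $w$ of $F$, and
every component of $F-w$ has fewer than $(\frac12+\eta)n$ vertices. If $w\in A$,
then the part of $R_w$ in $F$ is connected and has more than
$(\frac12+\frac\theta{40})n$ vertices, which is too many. Thus $w\notin A$.

It follows that $\phi(A)$ lies in one branch at $y$, as do all the exposed
vertices. Since $|A|>\sigma$, fewer than $2\eta n$ vertices are exposed. Hence
$m_j(G)=0$ for $2\eta n\le j\le N$. Lemma~\ref{window} gives
$m_0(H)=m_0(G)\ge1$, so $A$ is shared.
\end{proof}

Lemma~\ref{middle} does not say how many times the shared branch occurs. We make
up for this by choosing a largest one.

\begin{theorem}\label{withmiddle}
If $G$ or $H$ has a middle branch, then $G\cong H$.
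\end{theorem}
\begin{proof}
Let $R$ be a largest shared branch of $G$, and let $R'$ be a branch of $H$ of
the same type. By Lemma~\ref{middle}, they are big. By Lemma~\ref{assemble}, we
may assume that there is another big branch $A$ at the root of $R$, and another
big branch $A'$ at the root of $R'$. All four are middle branches. Since no
three big branches are pairwise disjoint, the remaining branches at the two
roots are small.

A branch containing $V(G)-A$ is larger than $R$ and so is not shared. By
Lemma~\ref{middle}, $A$ is shared, and hence $|A|\le|R|$. If $A$ is the only
branch of its type in $G$, then Lemma~\ref{assemble} applies. Otherwise, let
$A_1$ be another. By Lemma~\ref{laminar}, $A_1$ is disjoint from $A$. It cannot
also be disjoint from $R$, so $A_1\subseteq R$. A third branch of this type
would be disjoint from both $A$ and $A_1$, so $G$ has exactly two.

By the same argument in $H$, we may assume that $R'$ contains a branch of the
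type of $A'$. Hence $R$ contains such a branch $A_2$. Both $A_1$ and $A_2$ are
disjoint from $A$, so they meet, and by Lemma~\ref{laminar} they are nested. If
$A_1=A_2$, then $H$ has two branches of the type of $A$, namely $A'$ and one
within $R'$. Again Lemma~\ref{assemble} applies. By symmetry, it remains only to
exclude the case where $A_2$ is properly contained in $A_1$.

For a middle branch $M$, let $z(M)$ be the number of its vertices that lie in no
small branch. By Lemma~\ref{laminar}, a small branch that meets $M$ lies in $M$,
so $z(M)$ depends only on the type of $M$. The root of $M$ lies in no small
branch, because a branch containing that root contains $M$ or the complement of
$M$. Consequently,
$$
z(G)=1+z(R)+z(A_1)\qquad\text{and}\qquad z(H)=1+z(R)+z(A_2).
$$
The root of the middle branch $A_2$ lies in $A_1$, so $z(A_1)>z(A_2)$. This
contradicts Corollary~\ref{core}.
\end{proof}

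Theorem~\ref{main} now follows from Lemma~\ref{reduce} and
Theorems~\ref{nomiddle} and~\ref{withmiddle}.

\begin{proof}[Proof of Corollary~\ref{oneblock}]
A connected graph that is not $\ell$-reconstructible has no splitting vertex,
so it has no middle branch. If the branches at some vertex were all small, then
they could be divided into two groups with at least $(n-1)/3$ vertices each, and
that vertex would be splitting. Hence Lemma~\ref{central} provides a central
block $\beta$. Each limb has fewer than $\ell+\sqrt{2n}$ vertices, since its
root is not splitting. In particular, $n<|\beta|(\ell+\sqrt{2n}+1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{twoconn}]
Let $H$ be $2$-connected, and let $G$ have the same $(n-\ell)$-deck. Now $G$ has
a component with at least $n-\ell$ vertices, and by Corollary~\ref{tiny} it has
no other component. If $G$ has a cut-vertex, then a smallest branch at that
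vertex is a small branch or a middle branch. By Lemma~\ref{count} or
Lemma~\ref{middle}, $H$ has a branch with at most $(\frac12+\frac\theta8)n$
vertices. The root of that branch is a cut-vertex of $H$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bon}
J.~A. Bondy, On Ulam's conjecture for separable graphs,
{\it Pacific J. Math.} 31 (1969), 281--288.

\bibitem{GH}
D.~L. Greenwell and R.~L. Hemminger, Reconstructing graphs, in
{\it The Many Facets of Graph Theory} (Springer, 1969), 91--114.

\bibitem{GJST}
C. Groenland, T. Johnston, A. Scott, and J. Tan, Reconstruction from smaller
cards, arXiv:2103.13359.

\bibitem{Hun}
Z. Hunter, Optimally reconstructing caterpillars, arXiv:2112.01094.

\bibitem{Iva}
S. Ivanov, Nonisomorphic graphs can share an arbitrarily large fraction of their
vertex-deleted cards, arXiv:2608.11930.

\bibitem{Kel}
P.~J. Kelly, A congruence theorem for trees,
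{\it Pacific J. Math.} 7 (1957), 961--968.

\bibitem{KNWZa}
A.~V. Kostochka, M. Nahvi, D.~B. West, and D. Zirlin, Acyclic graphs with at
least $2\ell+1$ vertices are $\ell$-recognizable, arXiv:2103.12153.

\bibitem{KNWZt}
A.~V. Kostochka, M. Nahvi, D.~B. West, and D. Zirlin, Trees with at least
$6\ell+11$ vertices are $\ell$-reconstructible, arXiv:2307.10035.

\bibitem{KQRW}
A.~V. Kostochka, Z. Qu, M. Ritter, and D.~B. West, Caterpillars with $n$
vertices are reconstructible from subgraphs with at most $n/2+1$ vertices,
arXiv:2511.23309.

\bibitem{KW}
A.~V. Kostochka and D.~B. West, On reconstruction of graphs from the multiset of
subgraphs obtained by deleting $\ell$ vertices,
{\it IEEE Trans. Inform. Theory} 67 (2021), 3278--3286.

\bibitem{KP}
V. Krishnamoorthy and K.~R. Parthasarathy, On the reconstruction conjecture for
separable graphs, {\it J. Austral. Math. Soc.} (1981).

\bibitem{Man}
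B. Manvel, Some basic observations on Kelly's conjecture for graphs,
{\it Discrete Math.} 8 (1974), 181--185.

\bibitem{N92}
V. N\'ydl, Finite undirected graphs which are not reconstructible from their
large cardinality subgraphs, {\it Discrete Math.} 108 (1992), 373--377.

\bibitem{Tay}
R. Taylor, Reconstructing degree sequences from $k$-vertex-deleted subgraphs,
{\it Discrete Math.} 79 (1990), 207--213.

\bibitem{VY}
A. Vince and Y. Yang, Reconstruction of the set of branches of a graph,
{\it Graphs Combin.} 12 (1996), 69--80.

\bibitem{Whi}
H. Whitney, The coloring of graphs, {\it Ann. of Math.} 33 (1932), 688--718.

\end{thebibliography}

\end{document}
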